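\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bcc}{\mathcal{B}}
\newcommand{\Hcc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

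\title[Regularity of powers of Artinian ideals]{On the regularity of powers\\ of equigenerated Artinian ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, in characteristic zero, the functions $s\mapsto \reg I^s$ that arise from Artinian ideals generated in a given degree $d\ge 2$ in polynomial rings: they are the functions $f(s)\ge ds$ whose first differences lie between $1$ and $d$. The realizing ideals are built from fiber products and hypergraphs, and they exist over any field. In every positive characteristic, we construct an equigenerated Artinian ideal with $\reg I^2=\reg I^3$, so the characterization does not extend.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded polynomial ring over a field $\kk$, with graded maximal ideal $\mm$, and let $I\neq (0)$ be an ideal generated by forms of degree $d$. The non-negative integers $e_s=\reg I^s-ds$ form the \emph{defect sequence} of $I$. They are constant for large $s$ by \cite{CHT99, Ko00}, but their initial values can be irregular; see, e.g., \cite{Be12, Co06, EU12, HNT}. Suppose that $I$ is \emph{Artinian}, i.e. $\mm$-primary, so that its generators define a finite morphism on projective space. Eisenbud and Harris \cite{EH10} expressed the limit of $e_s$ through the fibers of this morphism, and proved that $e_s$ is weakly decreasing. Eisenbud and Ulrich \cite[p.~1222]{EU12} asked whether the differences $e_s-e_{s+1}$ are weakly decreasing too. Berlekamp \cite[Corollary 2.2]{Be12} found a second constraint, the strict growth of $\reg I^s$.

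Which sequences actually occur? The closest earlier work is by Hoa, Nguyen and Trung \cite{HNT}; see also \cite{HNT26}. They let $R$ be an arbitrary standard graded algebra. In that setting they characterized the functions $\reg R/I^s$ for equigenerated Artinian ideals, and answered the Eisenbud--Ulrich question in the negative. Their method encodes the desired sequence in the relations of $R$. As they point out, it does not apply to polynomial rings, where further constraints might exist. Our main result solves the problem for polynomial rings of characteristic zero, in each degree separately.

\begin{thm}[= Theorem \ref{thm_char}]
\label{thm_main}
Let $\chara \kk=0$ and $d\ge 2$. For a function $f\colon \Z_{\ge 1}\to \Z$, the following are equivalent.
\begin{enumerate}[\quad \rm (i)]
\item There is an Artinian ideal $I$, generated in degree $d$ in some polynomial ring over $\kk$, such that $\reg I^s=f(s)$ for all $s\ge 1$.
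\item For all $s\ge 1$, one has $f(s)\ge ds$ and $1\le f(s+1)-f(s)\le d$.
\end{enumerate}
The implication {\rm (ii)} $\Rightarrow$ {\rm (i)} holds over every field, and $I$ can be chosen to be generated by monomials and differences of two monomials.
\end{thm}

The case $d=1$ is omitted because it forces $I=\mm$. The new part of the theorem is (ii) $\Rightarrow$ (i), which says that the two known constraints are the only ones. In terms of the differences considered by Eisenbud and Ulrich, it reads as follows.

\begin{cor}[= Corollary \ref{cor_differences}]
Let $\kk$ be any field, $d\ge 2$ and $e\ge 0$. Let $\delta_1,\delta_2,\ldots\in\{0,\ldots,d-1\}$ be almost all zero. Then some Artinian ideal generated in degree $d$ in a polynomial ring over $\kk$ satisfies $e_s-e_{s+1}=\delta_s$ for all $s\ge 1$, and $e_s=e$ for $s\gg 0$.
\end{cor}

The proof of Theorem \ref{thm_main} starts from an idea of Do, Nguyen and Seyed Fakhari \cite{DNS24}. Let $I\subseteq R$ and $J\subseteq S$ be ideals in disjoint sets of variables, and let $\nn$ be the graded maximal ideal of $S$. They computed the regularity of the $s$-th power of the fiber product $I+J+\mm\nn$, in any characteristic, by comparing it with $(I+\nn)^s\cap (J+\mm)^s$ one bidegree at a time. We apply this comparison to the degree $d$ truncation $F$ of the fiber product, and find (Proposition \ref{prop_fiber}) that
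\[
F^s=(I+\nn)^s\cap (J+\mm)^s\cap (\mm+\nn)^{ds}.
\]
It follows that strictly increasing regularity functions are closed under taking maxima. The plan of generating all functions from basic ones by such an operation is borrowed from the work on depth functions in \cite{HNTT21, NT19}.

The basic functions we need have a defect that stays constant up to a prescribed exponent and then falls as fast as possible. Producing them is the main difficulty, and for $d=2$ monomial ideals cannot do it (Remark \ref{rem_monomial}). We obtain them from the next result, which is proved by a multigraded version of the same inspection of degrees. For a hypergraph $\Hcc$, write $\alpha_i(\Hcc)$ for the largest size of a vertex set that does not contain $i$ pairwise disjoint edges.

\begin{thm}[= Theorem \ref{thm_hypergraph}]
Let $\kk$ be any field and $d\ge 2$. For each $d$-uniform hypergraph $\Hcc$ on at least two vertices, there is an explicit Artinian ideal $I_\Hcc$, generated in degree $d$ in a polynomial ring over $\kk$, such that for all $s\ge 1$,
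\[
\reg I_\Hcc^s=\max_{i\in [1,s]}\left\{ds,\ \alpha_i(\Hcc)+s-i+1\right\}.
\]
\end{thm}

The strict growth of $\reg I^s$ is quoted in \cite{HNT} without any assumption on the field. Our last result shows that an assumption is needed, both there and in Theorem \ref{thm_main}. We do not obtain a characterization in positive characteristic.

\begin{thm}[= Theorem \ref{thm_charp}]
Let $\kk$ be an infinite field of positive characteristic. There is an equigenerated Artinian ideal $I$ in a polynomial ring over $\kk$ with $\reg I^2=\reg I^3$.
\end{thm}

{\bf Organization}. Section \ref{sect_background} recalls the known constraints. Truncated fiber products are treated in Section \ref{sect_fiber}, and the ideals $I_\Hcc$ in Section \ref{sect_hypergraph}. These two constructions are combined in Section \ref{sect_functions} to prove Theorem \ref{thm_main}. Section \ref{sect_charp} contains the example in positive characteristic, and Section \ref{sect_remarks} collects some complements and open questions.

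\section{Background}
\label{sect_background}

All polynomial rings are standard graded over $\kk$ and have positive dimension. The field is arbitrary unless we say otherwise. If $V,W$ are subspaces of a ring, then $VW$ is the span of their products. We put $I^j=R$ for $j\le 0$.

Let $I$ be an Artinian ideal of $(R,\mm)$. The regularity of $R/I$ is its top non-zero degree, so
\begin{equation}
\label{eq_reg}
\reg I=\min\{a \mid \mm^a\subseteq I\}.
\end{equation}
This is the only description of regularity that we use.

Given polynomial rings $(R,\mm)$ and $(S,\nn)$, the ring $T=R\otimes_\kk S$ is bigraded by $T_{(a,b)}=R_a\otimes_\kk S_b$. Ideals of $R$ and $S$ are identified with their extensions to $T$. Part (ii) below is a special case of \cite[Proposition 2.9]{HTT16}.

\begin{lem}
\label{lem_Iplusn}
Let $I\subseteq R$ be a homogeneous ideal and $s\ge 1$.
\begin{enumerate}[\quad \rm (i)]
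\item For all $a,b\ge 0$, we have $((I+\nn)^s)_{(a,b)}=(I^{s-b})_a\otimes_\kk S_b$.
\item If $I$ is Artinian, then $\reg (I+\nn)^s=\max\limits_{i\in [1,s]}\{\reg I^i+s-i\}$.
\end{enumerate}
\end{lem}
\begin{proof}
In $(I+\nn)^s=\sum_{j=0}^s I^{s-j}\nn^j$, only the terms with $j\le b$ contribute to bidegree $(a,b)$, and their contributions increase with $j$. This gives (i). By (i), a degree $c\ge s$ of $T$ lies entirely in $(I+\nn)^s$ if and only if $R_{c-b}\subseteq I^{s-b}$ for $0\le b<s$. Both sides of (ii) are at least $s$, so (ii) follows from \eqref{eq_reg}.
\end{proof}

The next lemma is a characteristic-free substitute for differentiation.

\begin{lem}
\label{lem_shift}
Let $I\subseteq R$ be a homogeneous ideal, $y$ a variable, and $v$ a monomial not divisible by $y$. If $v\notin I^i$, then $vy^{s-i}\notin I^s$ for all $s\ge i$.
\end{lem}
\begin{proof}
Let $z$ be a new variable. The substitution $y\mapsto y+z$ maps $I^s$ into $(I+(z))^s\subseteq R[z]$. By Lemma \ref{lem_Iplusn}(i), the coefficient of $z^{s-i}$ in any element of the latter ideal belongs to $I^i$. In $v(y+z)^{s-i}$, this coefficient is $v$.
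\end{proof}

Here are the two constraints from the introduction, with their short proofs.

\begin{lem}[Eisenbud--Harris {\cite[Proposition 1.1]{EH10}}, Berlekamp {\cite[Corollary 2.2]{Be12}}]
\label{lem_necessary}
Let $I\subseteq R$ be an Artinian ideal generated in degree $d$, and let $s\ge 1$.
\begin{enumerate}[\quad \rm (i)]
\item We have $ds\le \reg I^s\le \reg I^{s+1}\le \reg I^s+d$.
\item If $\chara \kk=0$, then $\reg I^s<\reg I^{s+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The first two inequalities are immediate from \eqref{eq_reg}. Put $a=\reg I^s$. Then $R_{a+d}\subseteq I$, so $R_{a+d}=I_dR_a\subseteq I^{s+1}$.

(ii) Put $a=\reg I^{s+1}$. Take a monomial $v$ of degree $a-1$ and a variable $x$. Since $xv\in I^{s+1}$, its derivative with respect to $x$ lies in $I^s$. This derivative is a positive integer multiple of $v$. Hence $\mm^{a-1}\subseteq I^s$.
\end{proof}

\section{Truncated fiber products as intersections}
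\label{sect_fiber}

\begin{notn}
\label{notn_fiber}
Fix an integer $d\ge 2$.
\begin{itemize}
\item $(R,\mm)$ and $(S,\nn)$ are polynomial rings, $T=R\otimes_\kk S$, and $\pp=\mm T+\nn T$.
\item $I\subseteq R$ and $J\subseteq S$ are Artinian ideals generated in degree $d$.
\item $F=I+J+\mm\nn\pp^{d-2}$ is the \emph{truncated fiber product} of $I$ and $J$.
\end{itemize}
\end{notn}

Thus $F$ is an Artinian ideal of $T$ generated in degree $d$. For $d=2$ it is the usual fiber product, and part (ii) of the next result is then contained in \cite[Corollary 5.13]{DNS24}; see \cite[Corollary 5.2]{NV19} for characteristic zero. The proof follows the bigraded method of \cite[Lemma 3.6 and Section 5]{DNS24}.

\begin{prop}
\label{prop_fiber}
In the setting of Notation \ref{notn_fiber}, the following hold for all $s\ge 1$.
\begin{enumerate}[\quad \rm (i)]
\item $F^s=(I+\nn)^s\cap (J+\mm)^s\cap \pp^{ds}$.
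\item $\reg F^s=\max\limits_{i\in [1,s]}\left\{\reg I^i+s-i,\ \reg J^i+s-i\right\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) As $F$ lies in each of $I+\nn$, $J+\mm$ and $\pp^d$, the left-hand side is contained in the right-hand side. Both sides are bigraded, so we prove the converse in a fixed bidegree $(a,b)$ with $a+b\ge ds$.

\textbf{Case 1:} $a,b\ge s$. Then $T_{(a,b)}\subseteq (\mm\nn)^s\pp^{(d-2)s}\subseteq F^s$.

\textbf{Case 2:} $b<s$. Put $c=a-d(s-b)$, and note that $c\ge (d-1)b$. By Lemma \ref{lem_Iplusn}(i), and because $I$ is generated in degree $d$,
\[
((I+\nn)^s)_{(a,b)}=(I_d)^{s-b}R_cS_b\subseteq I^{s-b}(\mm^{d-1}\nn)^b\subseteq F^s.
\]

The remaining case $a<s$ is symmetric to Case 2.

(ii) By \eqref{eq_reg}, the regularity of an intersection of Artinian ideals is the maximum of their regularities. Apply this to (i), and use Lemma \ref{lem_Iplusn}(ii). The term $\reg \pp^{ds}=ds$ may be dropped since $\reg I^s\ge ds$.
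\end{proof}

\begin{cor}
\label{cor_max}
If $\reg I^s$ and $\reg J^s$ are strictly increasing in $s$, then
\[
\reg F^s=\max\{\reg I^s,\reg J^s\}\quad \text{for all } s\ge 1.
\]
In particular, $\reg F^s$ is strictly increasing as well.
\end{cor}
\begin{proof}
The hypothesis gives $\reg I^i+s-i\le \reg I^s$ for $i\le s$, and likewise for $J$.
\end{proof}

\section{Regularity of powers and matchings in hypergraphs}
\label{sect_hypergraph}

For $N\ge 1$, put $[N]=\{1,\ldots,N\}$. Let $\eps_1,\ldots,\eps_N$ be the standard basis of $\Z^N$, and let $\eps_U=\sum_{i\in U}\eps_i$ for $U\subseteq [N]$. Vectors are compared componentwise, and $|\beta|$ is the sum of the entries of $\beta$.

\begin{notn}
\label{notn_hypergraph}
Fix integers $d,N\ge 2$ and a set $\Hcc$ of $d$-element subsets of $[N]$, called \emph{edges}.
\begin{itemize}
\item $(P,\mm)$ is the polynomial ring in the variables $x_{i,A}$, where $i\in [N]$ and $A\subseteq [N]\setminus\{i\}$. It is $\N^N$-graded by $\deg x_{i,A}=\eps_i$.
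\item For $i\neq j$, the variables $x_{i,A}$ and $x_{j,B}$ \emph{agree} if the statements $j\in A$ and $i\in B$ are both true or both false.
\item $Q\subseteq P$ is the ideal generated by the following quadrics, where $\triangle$ denotes symmetric difference:
\begin{enumerate}[\quad \rm (Q1)]
\item $x_{i,A}x_{i,B}$, for all $i,A,B$;
\item $x_{i,A}x_{j,B}$, whenever $i\neq j$ and the two variables disagree;
\item $x_{i,A}x_{j,B}-x_{i,A\triangle\{j\}}x_{j,B\triangle\{i\}}$, whenever $i\neq j$ and $x_{i,A}$, $x_{j,B}$ agree.
\end{enumerate}
\item $I_\Hcc=\mm^{d-2}Q+(P_{\eps_E}\mid E\in \Hcc)$.
\end{itemize}
\end{notn}

The ideal $I_\Hcc$ is $\N^N$-graded and generated in degree $d$. It contains the $d$-th power of each variable, so it is Artinian. This section is devoted to the following formula.

\begin{thm}
\label{thm_hypergraph}
Let $\alpha_i(\Hcc)$ be the largest size of a subset of $[N]$ that does not contain $i$ pairwise disjoint edges. Then for all $s\ge 1$,
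\[
\reg I_\Hcc^s=\max_{i\in [1,s]}\left\{ds,\ \alpha_i(\Hcc)+s-i+1\right\}.
\]
\end{thm}

The proof uses two properties of $Q$. It does not contain any whole component of squarefree multidegree. On the other hand, a repeated index behaves like a variable of $\nn$ in the fiber product: one copy of it combines with any $d-1$ other factors to give an element of the ideal.

\begin{lem}
\label{lem_Q}
The ideal $Q$ has the following properties.
\begin{enumerate}[\quad \rm (i)]
\item For every $U\subseteq [N]$, the monomial $v_U=\prod_{i\in U}x_{i,\emptyset}$ is not in $Q$.
\item Let $\gamma\le \beta$ in $\N^N$ with $|\gamma|\ge 2$. If $\gamma_i\ge 1$ and $\beta_i\ge 2$ for some $i$, then $P_\beta=Q_\gamma P_{\beta-\gamma}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) As $v_U$ divides $v_{[N]}$, we may take $U=[N]$. Define a linear functional $\lambda$ on $P_{\eps_{[N]}}$ by sending a monomial to $1$ if its variables agree pairwise, and to $0$ otherwise. No multiple of a quadric (Q1) has degree $\eps_{[N]}$, and $\lambda$ kills the multiples of (Q2). Replacing $x_{i,A}x_{j,B}$ by $x_{i,A\triangle\{j\}}x_{j,B\triangle\{i\}}$ in a monomial does not change which pairs of indices carry agreeing variables. So $\lambda$ also kills the multiples of (Q3). Since $\lambda(v_{[N]})=1$, we get $v_{[N]}\notin Q$.

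(ii) We first show that for $j\neq i$,
\begin{equation}
\label{eq_cubic}
P_{2\eps_i+\eps_j}=Q_{\eps_i+\eps_j}P_{\eps_i}.
\end{equation}
Consider a monomial $x_{i,A}x_{i,A'}x_{j,B}$. If $x_{j,B}$ disagrees with $x_{i,A}$ or with $x_{i,A'}$, then the monomial lies in the right-hand side by (Q2). Otherwise, by (Q3), it is congruent modulo the right-hand side to $x_{i,A\triangle\{j\}}x_{i,A'}x_{j,B\triangle\{i\}}$. The last two factors of this monomial disagree. This proves \eqref{eq_cubic}.

If $\gamma_i\ge 2$, then $Q_\gamma=P_\gamma$ by (Q1), and the assertion is clear. If $\gamma_i=1$, choose $j\neq i$ with $\gamma_j\ge 1$. Then $2\eps_i+\eps_j\le \beta$, and \eqref{eq_cubic} gives
\[
P_\beta=Q_{\eps_i+\eps_j}P_{\beta-\eps_i-\eps_j}=Q_{\eps_i+\eps_j}P_{\gamma-\eps_i-\eps_j}P_{\beta-\gamma}\subseteq Q_\gamma P_{\beta-\gamma}.\qedhere
\]
\end{proof}

Define the \emph{excess} of $\beta\in \N^N$ by
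\[
\exc(\beta)=|\beta|-|\supp \beta|=\sum_{i=1}^N\max\{\beta_i-1,0\}.
\]
It is weakly increasing in $\beta$. The next lemma says that each unit of excess yields one factor of $I_\Hcc$, provided that the total degree is large enough.

\begin{lem}
\label{lem_excess}
Let $u,t\ge 0$ and $\beta\in \N^N$. Assume that $\exc(\beta)\ge u$, that $\supp\beta$ contains $t$ pairwise disjoint edges, and that $|\beta|\ge d(u+t)$. Then $P_\beta\subseteq I_\Hcc^{u+t}$.
\end{lem}
\begin{proof}
We use induction on $u$. For $u=0$ the claim follows from the definition of $I_\Hcc$. Let $u\ge 1$. Put $U=\supp\beta$, and let $W\subseteq U$ be the union of the $t$ edges. Choose $i$ with $\beta_i\ge 2$.

The vector $\beta-\eps_U-\eps_i$ is non-negative, and the sum of its entries is at least $u-1$. So there is $\delta\in \N^N$ with $\delta\le \beta-\eps_U-\eps_i$ and $|\delta|=u-1$. Set
\[
\beta'=\delta+\eps_{W\cup\, \supp\delta}.
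\]
Then $\eps_W\le \beta'\le \beta-\eps_i$, $\exc(\beta')=u-1$, and $|\beta'|\le dt+2(u-1)$. Since $d\ge 2$,
\[
|\beta-\beta'|\ge du-2(u-1)\ge d.
\]
Hence we can choose $\gamma$ with $\eps_i\le \gamma\le \beta-\beta'$ and $|\gamma|=d$.

As $\beta-\gamma\ge \beta'$, the vector $\beta-\gamma$ satisfies the hypotheses for the pair $(u-1,t)$. Moreover $Q_\gamma\subseteq \mm^{d-2}Q\subseteq I_\Hcc$. By Lemma \ref{lem_Q}(ii) and the induction hypothesis,
\[
P_\beta=Q_\gamma P_{\beta-\gamma}\subseteq I_\Hcc\cdot I_\Hcc^{u-1+t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hypergraph}]
Write $I=I_\Hcc$ and $\alpha_i=\alpha_i(\Hcc)$, and let $a$ be the right-hand side of the formula.

To prove $\reg I^s\le a$, take $\beta\in \N^N$ with $|\beta|=a$. Let $t$ be the largest number of pairwise disjoint edges in $\supp\beta$. If $t\ge s$, then clearly $P_\beta\subseteq I^s$. If $t<s$, then $|\supp\beta|\le \alpha_{t+1}$, while $a\ge \alpha_{t+1}+s-t$. Thus $\exc(\beta)\ge s-t$. Since also $a\ge ds$, Lemma \ref{lem_excess} with $u=s-t$ gives $P_\beta\subseteq I^s$. Therefore $\mm^a\subseteq I^s$.

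For the reverse inequality, recall that $\reg I^s\ge ds$. Let $1\le i\le s$, and let $U$ be a set of size $\alpha_i$ that does not contain $i$ pairwise disjoint edges. Modulo $Q$, the ideal $I^i$ is generated in the multidegrees $\eps_{E_1}+\cdots+\eps_{E_i}$ with $E_1,\ldots,E_i\in \Hcc$. None of these is $\le \eps_U$. Hence $(I^i)_{\eps_U}\subseteq Q$, and $v_U\notin I^i$ by Lemma \ref{lem_Q}(i). The variable $y=x_{1,\{2\}}$ does not divide $v_U$, so $v_Uy^{s-i}\notin I^s$ by Lemma \ref{lem_shift}. This gives $\reg I^s\ge \alpha_i+s-i+1$.
\end{proof}

We apply the theorem to a complete hypergraph together with isolated vertices, which is one of the classical extremal examples for matchings.

\begin{cor}
\label{cor_block}
For all $d\ge 2$ and $k,c\ge 1$, there is an Artinian ideal $B_{k,c}$ generated in degree $d$ such that
\[
\reg B_{k,c}^s=
\begin{cases}
ds+c, & \text{if } s\le k,\\
\max\{ds,\ dk+c+s-k\}, & \text{if } s\ge k.
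\end{cases}
\]
\end{cor}
\begin{proof}
Let $N=dk-1+c$, and let $\Hcc$ consist of all $d$-element subsets of $[dk-1]$. A set $U\subseteq [N]$ contains $i$ pairwise disjoint edges exactly when $|U\cap [dk-1]|\ge di$. Hence $\alpha_i(\Hcc)=d\min\{i,k\}-1+c$. On the interval $[1,s]$, the quantity $\alpha_i(\Hcc)-i$ is largest at $i=\min\{s,k\}$. By Theorem \ref{thm_hypergraph}, the ideal $B_{k,c}=I_\Hcc$ has the stated regularity function.
\end{proof}

\section{Regularity functions of Artinian ideals}
\label{sect_functions}

We can now characterize the regularity functions.

\begin{thm}
\label{thm_char}
Let $d\ge 2$, and let $f\colon \Z_{\ge 1}\to \Z$ satisfy
\begin{equation}
\label{eq_conditions}
f(s)\ge ds \quad \text{and} \quad 1\le f(s+1)-f(s)\le d \qquad \text{for all } s\ge 1.
\end{equation}
Over any field $\kk$, there is an Artinian ideal $I$ in a polynomial ring, generated in degree $d$ by monomials and differences of two monomials, with $\reg I^s=f(s)$ for all $s\ge 1$.

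Conversely, if $\chara \kk=0$, then $f(s)=\reg I^s$ satisfies \eqref{eq_conditions} for every Artinian ideal $I$ generated in degree $d$ in a polynomial ring over $\kk$.
\end{thm}

The defect of $B_{k,c}$ tends to zero, so one more ideal is needed to produce the limit of the defect sequence.

\begin{lem}
\label{lem_constant}
Let $d\ge 2$ and $e\ge 0$. In $\kk[z,y_1,\ldots,y_e]$, the ideal
\[
C_e=(z^d)+(y_1^2,\ldots,y_e^2)\mm^{d-2}
\]
is Artinian, and $\reg C_e^s=ds+e$ for all $s\ge 1$.
\end{lem}
\begin{proof}
A monomial of degree at least $d$ outside $C_e$ must divide $z^{d-1}y_1\cdots y_e$. So $\mm^{d+e}\subseteq C_e$, and Lemma \ref{lem_necessary}(i) gives $\reg C_e^s\le ds+e$. The only monomial generator of $C_e$ that can divide $z^{ds-1}y_1\cdots y_e$ is $z^d$. Hence this monomial is not in $C_e^s$, and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_char}]
The converse statement is Lemma \ref{lem_necessary}. Assume \eqref{eq_conditions}, and put $e_s=f(s)-ds$. These integers are non-negative and weakly decreasing. Let $e$ be their limit, and let $m$ be the least index with $e_m=e$. For $1\le k<m$ we have $e_k\ge 1$. Consider the ideals
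\[
I_0=C_e \qquad \text{and} \qquad I_k=B_{k,e_k}\quad (1\le k<m),
\]
in disjoint sets of variables. Their regularity functions $f_k(s)=\reg I_k^s$ are strictly increasing. We claim that
\begin{equation}
\label{eq_max}
f(s)=\max_{0\le k<m}f_k(s)\quad \text{for all } s\ge 1.
\end{equation}

First, $f_0(s)=ds+e\le f(s)$, with equality for $s\ge m$. Next let $1\le k<m$. For $s\le k$, we have $f_k(s)=ds+e_k\le f(s)$, with equality for $s=k$. For $s\ge k$, we have
\[
f_k(s)=\max\{ds,\ f(k)+s-k\}\le f(s),
\]
because $f$ is strictly increasing. This proves \eqref{eq_max}.

Let $F_0=I_0$. For $1\le k<m$, let $F_k$ be the truncated fiber product of $F_{k-1}$ and $I_k$. By Corollary \ref{cor_max} and induction on $k$, the regularity function of $F_k$ is $\max\{f_0,\ldots,f_k\}$. So $I=F_{m-1}$ has regularity function $f$. Its generators are the generators of the ideals $I_k$ together with further monomials, and thus have the required form.
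\end{proof}

\begin{cor}
\label{cor_differences}
Let $d\ge 2$ and $e\ge 0$, and let $\delta_1,\delta_2,\ldots\in \{0,\ldots,d-1\}$ be almost all zero. Over any field, there is an Artinian ideal generated in degree $d$ in a polynomial ring whose defect sequence is $e_s=e+\sum_{j\ge s}\delta_j$.
\end{cor}
\begin{proof}
The function $f(s)=ds+e_s$ satisfies \eqref{eq_conditions}, since $f(s+1)-f(s)=d-\delta_s$.
\end{proof}

\begin{ex}
Take $d=2$. The regularity functions of $B_{2,2}$ and $B_{4,1}$ begin with
\[
4,6,7,8,10,12,\ldots \qquad \text{and} \qquad 3,5,7,9,10,12,\ldots
\]
The fiber product of these two ideals has defect sequence $2,2,1,1,0,0,\ldots$, with differences $0,1,0,1,0,0,\ldots$. So the Eisenbud--Ulrich question has a negative answer already for quadrics in a polynomial ring.
\end{ex}

\section{Positive characteristic}
\label{sect_charp}

This section shows that Lemma \ref{lem_necessary}(ii), and with it the converse in Theorem \ref{thm_char}, fails in every positive characteristic.

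\begin{thm}
\label{thm_charp}
Let $\kk$ be an infinite field of characteristic $p>0$. There is an equigenerated Artinian ideal $I$ in a polynomial ring over $\kk$ such that $\reg I^2=\reg I^3$.
\end{thm}

\begin{notn}
\label{notn_charp}
Let $q\ge 4$ be a power of $p$, and let $h\ge 4q^2$ be a prime number.
\begin{itemize}
\item Put $m=\lceil q/2\rceil$, $r=2qh+1$, $d=m(h+1)$ and $\sigma=r(q-1)$.
\item $R=\kk[x_0,\ldots,x_{r-1}]$, $K=(x_0^q,\ldots,x_{r-1}^q)$ and $E=R/K$.
\item $\Pi$ is the projective plane over $\mathbb{F}_h$. Choose distinct scalars $a_\xi\in \kk$ for the points $\xi\in \Pi$, and put $\ell_\xi=\sum_{i=0}^{r-1}a_\xi^ix_i$.
\item For a line $L\subseteq \Pi$, put $u_L=\prod_{\xi\in L}\ell_\xi^m$, a form of degree $d$.
\item $I=K\mm^{d-q}+(u_L\mid L \text{ a line of } \Pi)$.
\end{itemize}
\end{notn}

These choices give
\begin{equation}
\label{eq_numbers}
m<q\le 2m,\qquad 3m\le 2q-1,\qquad q\le d,\qquad 3d\le \sigma,\qquad 2qr\le |\Pi|.
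\end{equation}
For the last two inequalities, note that $\sigma\ge 2qh(q-1)\ge 2q(h+1)$, and that $|\Pi|=h^2+h+1\ge 4q^2h+2q$.

The ideal $I$ is Artinian and generated in degree $d$. The $q$-th powers of any basis of $R_1$ generate $K$. Hence the monomials in such a basis with all exponents less than $q$ form a basis of $E$; we call them \emph{reduced}. The ring $E$ is Gorenstein with socle degree $\sigma$.

For each $\xi\in \Pi$, fix $2q$ lines through $\xi$. Their union has $r$ points. By the Vandermonde determinant, the corresponding forms $\ell_\eta$ are a basis $\Bcc_\xi$ of $R_1$. Let $v$ be a reduced monomial in $\Bcc_\xi$. Call one of the $2q$ lines \emph{full} for $v$ if $\ell_\eta$ has exponent $q-1$ in $v$ for all its points $\eta\neq \xi$. If $\deg v=\sigma-j$, then at most $j$ exponents of $v$ are less than $q-1$. The lines meet only in $\xi$, so
\begin{equation}
\label{eq_full}
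\text{at least $2q-j$ of the lines are full for $v$.}
\end{equation}

\begin{lem}
\label{lem_inI3}
The ideal $I^3$ contains the following elements of degree $\sigma+1$:
\begin{enumerate}[\quad \rm (i)]
\item all elements of $(K^2)_{\sigma+1}$;
\item the products $\ell_\xi^qv$, where $\xi\in \Pi$ and $v$ is a reduced monomial in $\Bcc_\xi$ of degree $\sigma+1-q$ that is divisible by $\ell_\xi^{q-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Put $n=\sigma+1-2q$. By \eqref{eq_numbers}, $n-d\ge 2(d-q)\ge 0$. In particular, $K_n\subseteq I$.

Let $\xi\in \Pi$, and let $v$ be a reduced monomial of degree $n$ in $\Bcc_\xi$ that is divisible by $\ell_\xi^m$. By \eqref{eq_full} with $j=2q-1$, some line $L$ is full for $v$. Then $u_L$ divides $v$. Hence $\ell_\xi^mR_{n-m}\subseteq I$ for every $\xi\in \Pi$.

Since $r(q-m)\ge r>2q$, we have $n>r(m-1)$. So every monomial of degree $n$ in a fixed basis $\Bcc_\xi$ is divisible by some $\ell_\eta^m$. It follows that $R_n\subseteq I$, and therefore
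\[
(K^2)_{\sigma+1}=K_qK_qR_n=K_qK_qR_{n-d}I_d\subseteq (K\mm^{d-q})^2I\subseteq I^3.
\]

(ii) By \eqref{eq_full} with $j=q-1$, there are three distinct full lines $L,L',L''$ for $v$. The exponent of $\ell_\xi$ in $\ell_\xi^qv$ is $2q-1\ge 3m$. Hence $u_Lu_{L'}u_{L''}$ divides $\ell_\xi^qv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_charp}]
Let $I$ be as in Notation \ref{notn_charp}. Any two lines $L,L'$ share a point $\xi$, so $u_Lu_{L'}$ is divisible by $\ell_\xi^{2m}\in K$. Thus $I^2\subseteq K$, and $\sigma+1\le \reg I^2\le \reg I^3$. It remains to prove that $R_{\sigma+1}\subseteq I^3$.

Let $\lambda$ be a linear functional on $R_{\sigma+1}=K_{\sigma+1}$ that vanishes on $(I^3)_{\sigma+1}$. We show that $\lambda=0$. By Lemma \ref{lem_inI3}(i), $\lambda$ factors through $(K/K^2)_{\sigma+1}$. The $E$-module $K/K^2$ is free on $x_0^q,\ldots,x_{r-1}^q$. Identify $E_\sigma$ with $\kk$. By Gorenstein duality, there are $\phi_0,\ldots,\phi_{r-1}\in E_{q-1}=R_{q-1}$ such that
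\[
\lambda(x_i^qv)=\phi_iv\in E_\sigma \quad \text{for all } v\in R_{\sigma+1-q}.
\]
Put $\Phi(t)=\sum_{i=0}^{r-1}t^{qi}\phi_i\in R[t]$. Since $\ell_\xi^q=\sum_i a_\xi^{qi}x_i^q$, we have $\lambda(\ell_\xi^qv)=\Phi(a_\xi)v$.

The monomials $v$ in Lemma \ref{lem_inI3}(ii) span $\ell_\xi^{q-1}E_{\sigma+2-2q}$. By duality again, $\Phi(a_\xi)\ell_\xi^{q-1}=0$ in $E$. The annihilator of $\ell_\xi^{q-1}$ in $E$ is $\ell_\xi E$, and $\Phi(a_\xi)$ has degree less than $q$. Hence $\ell_\xi$ divides $\Phi(a_\xi)$ in $R$, for every $\xi\in \Pi$.

Now substitute
\[
w=-\sum_{i=1}^{r-1}t^ix_i
\]
for $x_0$ in $\Phi(t)$. The result is a polynomial in $t$, with coefficients in $\kk[x_1,\ldots,x_{r-1}]$, of degree at most $(2q-1)(r-1)<|\Pi|$. It vanishes at all the $a_\xi$, so it is zero.

Thus $w$ is a root of $\Phi$, viewed as a polynomial in $x_0$ of degree less than $q$ over the field $M=\kk(t^q,x_1,\ldots,x_{r-1})$. We have $w^q\in M$. On the other hand $w^{q/p}\notin M$, because it is a polynomial in $t$ in which $t^{q/p}$ has a non-zero coefficient. So $w$ is purely inseparable of degree $q$ over $M$. This forces $\Phi=0$, and hence $\lambda=0$.
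\end{proof}

\section{Remarks and questions}
\label{sect_remarks}

Theorem \ref{thm_char} also describes the related functions studied in \cite{HNT, HNT26}. For an Artinian ideal $I$, the saturation degree of $I^s$ equals $\reg I^s=\reg R/I^s+1$. In characteristic zero, Lemma \ref{lem_necessary}(ii) shows that the top degree of $R/I^s$ lies in $I^{s-1}/I^s$, so $\reg I^{s-1}/I^s=\reg I^s-1$.

\begin{rem}
\label{rem_monomial}
The binomials in Theorem \ref{thm_char} cannot be avoided in general. Let $I$ be an Artinian ideal generated by quadratic monomials, and put $c=\reg I-2$. After renaming the variables, $x_0x_1\cdots x_c\notin I$. The only generator of $I$ that can divide $x_0^{2s-1}x_1\cdots x_c$ is $x_0^2$, so this monomial is not in $I^s$. Together with Lemma \ref{lem_necessary}(i), this shows that the defect sequence of $I$ is constant.
\end{rem}

\begin{rem}
The ideal $Q$ is modelled on the apolar ideal of the generic determinant, which is generated by quadrics; see Shafiei \cite{Sh15}. If $\chara \kk\neq 2$, those quadrics can replace $Q$ in Section \ref{sect_hypergraph}, which lowers the number of variables from $N2^{N-1}$ to $N^2$. Namely, take variables $x_{ia}$ of degree $\eps_i$ for $i,a\in [N]$, and the quadrics $x_{ia}x_{ib}$ and $x_{ia}x_{jb}+x_{ib}x_{ja}$. Lemma \ref{lem_Q}(i) holds with $v_U=\prod_{i\in U}x_{ii}$, where $\lambda$ now sends a monomial to its coefficient in the determinant. Equality \eqref{eq_cubic} holds because, modulo its right-hand side, $x_{ia}x_{ib}x_{jc}$ is skew-symmetric in $a,b,c$ and also symmetric in $a,b$.
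\end{rem}

In either version, the number of variables grows with the function to be realized.

\begin{quest}
Which functions satisfying \eqref{eq_conditions} occur in a polynomial ring with a given number of variables?
\end{quest}

In positive characteristic, Theorem \ref{thm_char} and Lemma \ref{lem_necessary}(i) leave only the functions with $f(s+1)=f(s)$ for some $s$ undecided. Theorem \ref{thm_charp} shows that some of them occur.

\begin{quest}
Let $\chara \kk=p>0$. For which pairs $(d,s)$ is there an Artinian ideal generated in degree $d$ in a polynomial ring over $\kk$ with $\reg I^s=\reg I^{s+1}$?
\end{quest}

Finally, for Artinian ideals with generators in several degrees, the defect sequence need not be weakly decreasing \cite{Be12, EU12}.

\begin{quest}
In characteristic zero, what are the functions $\reg I^s$ for arbitrary homogeneous Artinian ideals $I$ in polynomial rings?
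\end{quest}

\end{document}
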